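\documentclass[a4paper,10pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\oO}{\mathscr{O}}
\newcommand{\oP}{\mathscr{P}}
\newcommand{\oQ}{\mathscr{Q}}
\newcommand{\oR}{\mathscr{R}}
\newcommand{\oS}{\mathscr{S}}
\newcommand{\bQ}{\overline{\mathscr{Q}}}
\newcommand{\Li}{\mathscr{L}_\infty}
\newcommand{\cLi}{c\mathscr{L}_\infty}
\newcommand{\Ai}{\mathscr{A}_\infty}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}

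\title{Homotopy algebra structures on tensor products\\ by composition along trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M70; Secondary 18M60, 17B55.}
\keywords{Operads, bar construction, convolution operad, homotopy Lie algebras.}

\begin{document}

\begin{abstract}
A theorem of Robert-Nicoud turns a morphism of dg operads into a morphism from
the homotopy Lie operad to a convolution operad and, dually, to a tensor product
of operads. We derive it from one observation: contracting an edge of a tree
labeled by operations does not change the total composite of the labels. The
argument uses no twisting morphisms, no Maurer--Cartan equation, and none of the
signs in the homotopy Lie relations. It applies to all augmented operads, and it
yields the exact condition that the original statement needs when operations of
arity zero or one are present.
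\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many of the homotopy Lie algebras met in deformation theory live either on a
space of linear maps from a coalgebra to an algebra, or on a tensor product of
two algebras. The main theorem of Robert-Nicoud's article \cite{RN18} constructs
both kinds of structure at the level of operads. Our aim is to give a simpler
proof of it.

\medskip

Let $\Li$ be the operad of homotopy Lie algebras, with generators $\ell_n$ for
$n\ge2$. Let $\cLi$ be its curved version, which also has generators $\ell_0$
and $\ell_1$. Write $\oS$ for the suspension operad and $\bQ$ for the
augmentation ideal of an augmented operad $\oQ$. Given a morphism
$\Psi:\oQ\to\oP$, define $\W_\Psi(\ell_n)\in\hom(\B(\oS\otimes\oQ),\oP)(n)$ by
\begin{equation}\label{eq:gen}
\W_\Psi(\ell_n)(s\oS_nq)\coloneqq(-1)^{n-1+\frac{n(n-1)}{2}}\,\Psi(q)\ ,
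\qquad q\in\bQ(n)\ ,
\end{equation}
on corollas, and by zero on all other trees. This determines a morphism of
graded operads. The substance of \cite[Thms.~3.1 and~3.6]{RN18} is that this
morphism and its dual version commute with the differentials. We prove the
following.

\begin{mainthm}[Theorems \ref{thm:hom} and \ref{thm:tensor}, Proposition \ref{prop:criterion}]
Let $\Psi:\oQ\to\oP$ be a morphism of dg operads, with $\oQ$ augmented.
\begin{enumerate}
\item If $\oQ$ is reduced, then \eqref{eq:gen} defines a morphism of dg operads
\[
\W_\Psi:\Li\longrightarrow\hom(\B(\oS\otimes\oQ),\oP)\ .
\]
For arbitrary $\oQ$, it does so if and only if
\begin{equation}\label{eq:C}\tag{C}
\Psi(a\circ_ib)=0\quad\text{for all }a\in\bQ(k),\ b\in\bQ(l)
\text{ with }k+l-1\ge2\text{ and }\min(k,l)\le1\ .
\end{equation}
With $\cLi$ in place of $\Li$, it always does.
\item For every morphism $\Theta:\oR\to\oQ$ of augmented dg operads, we have
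\[
\W_{\Psi\Theta}(\ell)=\Psi\,\W_\Theta(\ell)=\W_\Psi(\ell)\,\B(\oS\otimes\Theta)\ .
\]
\item If every $\oQ(n)$ is finite dimensional, then $\W_\Psi$ takes its values
in the dg suboperad $\oP\otimes\Omega((\oS^{-1})^c\otimes\oQ^\vee)$. The
resulting morphism $\M_\Psi$ has the corresponding properties.
\end{enumerate}
\end{mainthm}

Condition \eqref{eq:C} is empty for reduced operads. It is not mentioned in
\cite{RN18}, but the statement made there fails without it, as Example
\ref{ex:dual numbers} shows. The theorem above therefore covers every case in
which that statement is true, and supplies a curved replacement in the others.

\medskip

Here is the idea. An element of $\B(\oS\otimes\oQ)$ is a tree carrying two sets
of labels, one from $s\oS$ and one from $\oQ$. Keep the first set on the tree
and compose the second. This gives a map
\[
\rho:\B(\oS\otimes\oQ)\longrightarrow\B\oS\otimes\oQ\ .
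\]
By associativity in $\oQ$, the map $\rho$ respects both the contraction and the
cutting of edges. An element $\ell$ of $\Li$ is a linear form on $\B\oS$, and
$\W_\Psi(\ell)$ is just $(\ell\otimes\Psi)\rho$. The argument works with any
operad in place of $\oS$, which is why the signs of the operadic suspension
never enter it.

\medskip

The construction goes back to Ginzburg--Kapranov \cite[Prop.~3.2.18]{GK94}; see
also \cite[App.~C]{BL15}. The proof in \cite{RN18} expands $d\ell_n$ as a sum
over shuffles and compares signs. The shortest earlier proof that we know is due
to Wierstra \cite[Sect.~7]{Wie19}; see also \cite[Rem.~3.4]{RN18} and
\cite[Thm.~4.1]{RNW19}. It passes through a correspondence valid for arbitrary
twisting morphisms, and reaches the present theorem in four steps.
\begin{enumerate}
\item[(a)] The projection $\B\oQ\to\oQ$ solves the Maurer--Cartan equation in
the convolution pre-Lie algebra.
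\item[(b)] The cooperad $\mathit{Com}^\vee$ is a unit for convolution, so this
solution gives a twisting morphism out of $\mathit{Com}^\vee$.
\item[(c)] Twisting morphisms correspond to morphisms out of a cobar
construction.
\item[(d)] The result is transported through the operadic suspension, using an
isomorphism between $\oS^c\otimes\B\oQ$ and $\B(\oS\otimes\oQ)$.
\end{enumerate}
The tensor version then follows from the linear duality between the bar and
cobar constructions. Our proof keeps this duality and replaces all four steps by
the two associativity identities \eqref{eq:assoc}. It uses no lemma or theorem
of \cite{RN18} or \cite{Wie19}.

\subsection*{Structure of the paper}

Section \ref{sect:recollection} fixes the standard definitions in the language
of trees. Section \ref{sect:main} contains the proof, whose core is Theorem
\ref{thm:key}. Section \ref{sect:low} discusses condition \eqref{eq:C} and is
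not needed for reduced operads.

\subsection*{Notation and conventions}

The ground field $\K$ has characteristic $0$. Complexes are $\mathbb{Z}$-graded,
differentials have degree $-1$, and $s$ has degree $1$. Tensor factors and
tensor products of maps obey the Koszul rule. The differential of $\hom(V,W)$ is
$\partial f=df-(-1)^{|f|}fd$, and $V^\vee=\hom(V,\K)$. Operads are tensored
arity by arity. Our bar and cobar constructions are those of
\cite[Sect.~6.5]{LV12}.

\section{Recollection on operads and trees}\label{sect:recollection}

Everything in this section is standard; see \cite[Ch.~5--6]{LV12}.

\subsection{Composition along trees}

A \emph{non-unital operad} is an $\mathbb{S}$-module with equivariant,
associative partial compositions $\circ_i$. Examples are the ideal $\bQ$ of an
augmented operad, and any operad whose unit has been forgotten. An augmented
operad $\oQ$ is \emph{reduced} if $\bQ(0)=\bQ(1)=0$.

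Trees are rooted and have numbered leaves. A vertex may have any arity, including
$0$ and $1$. A \emph{corolla} has one vertex, and the \emph{trivial tree} has
none. For an $\mathbb{S}$-module $N$, let $N(t)$ be the tensor product, over the
vertices $v$ of $t$, of the components of $N$ indexed by the inputs of $v$.
Reordering factors identifies
\begin{equation}\label{eq:split}
(N\otimes N')(t)=N(t)\otimes N'(t)\ .
\end{equation}
Contracting an inner edge $e$ of $t$ gives a tree $t/e$. A \emph{cut}
$t=t'\circ_it''$ is an edge, possibly a leaf or the root, that exhibits $t$ as
the grafting of $t''$ on the $i$th leaf of $t'$. It identifies $N(t)$ with
$N(t')\otimes N(t'')$.

Let $\oQ$ be an augmented dg operad and $t$ a tree with $n$ leaves. Composing
the two labels at the ends of $e$, or composing all labels, gives chain maps
\[
\gamma_e:\bQ(t)\longrightarrow\bQ(t/e)\ ,\qquad
\gamma_t:\bQ(t)\longrightarrow\oQ(n)\ .
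\]
For the trivial tree, $\gamma_t(1)=\id$. These maps are natural in $\oQ$ and
commute with isomorphisms and relabelings of trees. The total composite does not
depend on the order in which one composes, so that
\begin{equation}\label{eq:assoc}
\gamma_{t/e}\,\gamma_e=\gamma_t\ ,\qquad
\gamma_t(y'\otimes y'')=\gamma_{t'}(y')\circ_i\gamma_{t''}(y'')
\quad\text{for every cut }t=t'\circ_it''\ .
\end{equation}

\subsection{The bar construction and the convolution operad}

The bar construction of a non-unital dg operad $\oO$ is
\[
\B\oO(n)=\bigoplus_t\,(s\oO)(t)_{\Aut(t)}\ ,\qquad d=d_1+\sum_ed_e\ ,
\]
where $t$ runs over the isomorphism classes of trees with $n$ leaves and $e$
over the inner edges of $t$. The group $\Aut(t)$ is trivial unless $t$ has
vertices of arity $0$. All our formulas commute with its action, so we write
them on $(s\oO)(t)$. The map $d_1$ is induced by the differential of $s\oO$. The
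map $d_e$ acts on the two labels in $\K s\otimes\oO$ at the ends of $e$ by the
tensor product of $s\otimes s\mapsto s$ with the composition of $\oO$. In other
words, it sends $sa\otimes sb$ to $(-1)^{|a|}s(a\circ_ib)$.

The bar construction of an augmented operad is that of its augmentation ideal.

For a dg operad $\oP$, the complexes $\hom(\B\oO(n),\oP(n))$ form the
\emph{convolution operad} $\hom(\B\oO,\oP)$ of \cite{BM03}. Its partial
compositions are given on $(s\oO)(t)$ by
\begin{equation}\label{eq:conv}
F\circ_iG=\sum_{t=t'\circ_it''}\circ_i\,(F\otimes G)\ ,
\end{equation}
the sum being over the cuts such that $t'$ and $t''$ have the arities of $F$ and
$G$. Its unit sends the trivial tree to $\id$ and vanishes on the other trees.
Taking $\oP(n)=\K$ for all $n\ge0$ gives the dual operad $(\B\oO)^\vee$.

\subsection{The cobar construction as a linear dual}

Suppose that every $\oO(n)$ is finite dimensional. The cobar construction
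$\Omega(\oO^\vee)$ is the free graded operad on $s^{-1}\oO^\vee$, with
differential
\[
d(s^{-1}c)=-s^{-1}\partial c-\sum(-1)^{|c'|}\,s^{-1}c'\otimes s^{-1}c''\ .
\]
Here the sum runs over the trees with two vertices, and $\sum c'\otimes c''$ is
the transpose of the composition of $\oO$, applied to $c$. View $s^{-1}c$ as the
linear form $sa\mapsto(-1)^{|c|}c(a)$ on corollas, extended by zero to the other
trees. We recall the usual duality, with a proof so that the conventions can be
checked.

\begin{lemma}\label{lem:dual}
This identifies $\Omega(\oO^\vee)$ with the dg suboperad of $(\B\oO)^\vee$
consisting of the forms supported on finitely many trees. More generally, it
identifies $\oP\otimes\Omega(\oO^\vee)$ with the dg suboperad of
$\hom(\B\oO,\oP)$ consisting of the maps supported on finitely many trees,
naturally in $\oO$ and $\oP$.
\end{lemma}

\begin{proof}
By freeness we get a morphism of graded operads
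$\Omega(\oO^\vee)\to(\B\oO)^\vee$. By \eqref{eq:conv}, on the summand of a tree
$t$ it is the map
$((s\oO)(t)^\vee)_{\Aut(t)}\to((s\oO)(t)_{\Aut(t)})^\vee$ that sums over
$\Aut(t)$. This map is bijective in characteristic $0$. The two differentials of
a generator $s^{-1}c$ agree: both take the value $-c(da)$ on a corolla $sa$, the
value $(-1)^{|a|}c(a\circ_ib)$ on a two-vertex tree $sa\otimes sb$, and zero
elsewhere. Finally, the canonical morphism
$\oP\otimes(\B\oO)^\vee\to\hom(\B\oO,\oP)$, which sends $p\otimes f$ to
$x\mapsto f(x)p$, is bijective tree by tree because $(s\oO)(t)$ is finite
dimensional.
\end{proof}

\subsection{The homotopy Lie operads}

The suspension operad is $\oS=\mathrm{End}_{\K s}$. For each $n\ge0$, the space
$\oS(n)$ is a line spanned by an element $\oS_n$ of degree $1-n$, and all partial
compositions are isomorphisms between lines. We regard $\oS$ and its part
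$\oS_{\ge2}$ of arity at least $2$ as non-unital operads. The homotopy Lie operad
and its curved version are
\[
\Li=\Omega(\oS_{\ge2}^\vee)\ ,\qquad\cLi=\Omega(\oS^\vee)\ .
\]
The first is the operad $\Omega((\oS^{-1})^c\otimes\mathit{Com}^\vee)$ of
\cite{RN18}, since $(\oS^{-1})^c$ is the notation used there for the cooperad
dual to $\oS$. For a shifted version of the second, see \cite{LPS24}.

As in \cite{RN18}, let $\oS_n^{-1}$ be the form with value $(-1)^{n(n-1)/2}$ on
$\oS_n$, and put $\ell_n=s^{-1}\oS_n^{-1}$. Under Lemma \ref{lem:dual}, the
generator $\ell_n$ is the form supported on the $n$-corolla with
\begin{equation}\label{eq:ell}
\ell_n(s\oS_n)=(-1)^{n-1+\frac{n(n-1)}{2}}\ .
\end{equation}
Extending forms by zero makes $\Li$ a graded suboperad of $\cLi$. This inclusion
does not commute with the differentials.

\section{Homotopy algebra structures on mapping spaces and tensor products}\label{sect:main}

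We first prove a statement about an arbitrary non-unital dg operad $\oO$. All
versions of the main theorem then come from a choice of $\oO$.

\subsection{Composing one of two sets of labels}

Let $\Psi:\oQ\to\oP$ be a morphism of dg operads, with $\oQ$ augmented. By
\eqref{eq:split}, the complex $\B(\oO\otimes\bQ)$ is spanned by tensors
$x\otimes y$, with $x\in(s\oO)(t)$ and $y\in\bQ(t)$ lying on the same tree $t$.
For $f\in(\B\oO)^\vee$, set
\begin{equation}\label{eq:W}
\W_\Psi(f)(x\otimes y)\coloneqq f(x)\,\Psi\gamma_t(y)\ .
\end{equation}

\begin{theorem}\label{thm:key}
Formula \eqref{eq:W} defines a morphism of dg operads
\[
\W_\Psi:(\B\oO)^\vee\longrightarrow\hom(\B(\oO\otimes\bQ),\oP)\ .
\]
For every morphism $\Theta:\oR\to\oQ$ of augmented dg operads, we have
$\W_{\Psi\Theta}(f)=\Psi\,\W_\Theta(f)=\W_\Psi(f)\,\B(\oO\otimes\Theta)$.
\end{theorem}

\begin{remark}
Separating the two sets of labels of a tree is a device from the theory of Manin
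products \cite{GK94,Val08}. Robert-Nicoud uses it in \cite[Sect.~3.2]{RN18},
followed by composition in $\oP$, to describe his morphism after defining it on
generators. Our contribution is to take such a description as the definition and
to verify everything on the bar side, where the differential only contracts
edges.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:key}]
\emph{Differentials.} Put $\rho(x\otimes y)=x\otimes\gamma_t(y)$. Composition in
$\oO\otimes\bQ$ is performed factor by factor, so the contraction of an edge $e$
in $\B(\oO\otimes\bQ)$ is $d_e\otimes\gamma_e$. The first identity in
\eqref{eq:assoc} gives
\[
\rho(d_ex\otimes\gamma_ey)=d_ex\otimes\gamma_{t/e}\gamma_e(y)
=d_ex\otimes\gamma_t(y)\ .
\]
Since $\gamma_t$ also commutes with the internal differentials,
$\rho:\B(\oO\otimes\bQ)\to\B\oO\otimes\oQ$ is a chain map. Hence so is
$f\mapsto(f\otimes\Psi)\rho=\W_\Psi(f)$.

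\emph{Compositions.} Fix a cut $t=t'\circ_it''$ and write $y=y'\otimes y''$. By
\eqref{eq:conv}, this cut contributes to
$(\W_\Psi(f)\circ_i\W_\Psi(g))(x\otimes y)$ the term
\[
(f\otimes g)(x)\cdot\big(\Psi\gamma_{t'}(y')\circ_i\Psi\gamma_{t''}(y'')\big)
=(f\otimes g)(x)\cdot\Psi\gamma_t(y)\ .
\]
No further sign appears, because $\Psi\gamma_{t'}$ and $\Psi\gamma_{t''}$ have
degree $0$, and the equality is the second identity in \eqref{eq:assoc}. Summing
over the cuts gives $\W_\Psi(f\circ_ig)(x\otimes y)$. The map $\W_\Psi$ is
equivariant because the maps $\gamma_t$ are, and it preserves the unit because
$\Psi(\id)=\id$.

\emph{Naturality.} We have $\Theta\gamma_t=\gamma_t\,\Theta(t)$, so all three
maps send $x\otimes y$ to $f(x)\,\Psi\Theta\gamma_t(y)$.
\end{proof}

\subsection{The \texorpdfstring{$\Li$}{L-infinity}-structures}

\begin{theorem}\label{thm:hom}
Let $\Psi:\oQ\to\oP$ be a morphism of dg operads, with $\oQ$ augmented. Formula
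\eqref{eq:gen} defines a morphism of dg operads
\[
\W_\Psi:\cLi\longrightarrow\hom(\B(\oS\otimes\oQ),\oP)\ .
\]
If $\oQ$ is reduced, its restriction to $\Li$ is also a morphism of dg operads.
For every morphism $\Theta:\oR\to\oQ$ of augmented dg operads and every
$\ell\in\cLi$, in particular for $\ell\in\Li$, we have
\[
\W_{\Psi\Theta}(\ell)=\Psi\,\W_\Theta(\ell)=\W_\Psi(\ell)\,\B(\oS\otimes\Theta)\ .
\]
\end{theorem}

\begin{proof}
The augmentation ideal of $\oS\otimes\oQ$ is $\oS\otimes\bQ$. Apply Theorem
\ref{thm:key} to $\oO=\oS$ and restrict to $\cLi\subseteq(\B\oS)^\vee$. If $\oQ$
is reduced, then $\oS\otimes\bQ=\oS_{\ge2}\otimes\bQ$, so we can also apply it to
$\oO=\oS_{\ge2}$ and restrict to $\Li$. In both cases \eqref{eq:ell} and
\eqref{eq:W} give \eqref{eq:gen} on the generators.
\end{proof}

\subsection{The dual statement}

Suppose that every $\oQ(n)$ is finite dimensional. The operad
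$\Omega((\oS^{-1})^c\otimes\oQ^\vee)$ is $\Omega((\oS\otimes\bQ)^\vee)$. For a
homogeneous basis $(q_j)$ of $\bQ(n)$, with dual basis $(q_j^\vee)$, the tensor
version of the construction in \cite{RN18} is
\begin{equation}\label{eq:M}
\M_\Psi(\ell_n)\coloneqq\sum_j(-1)^{n|q_j|}\,\Psi(q_j)\otimes
s^{-1}\oS_n^{-1}q_j^\vee\ .
\end{equation}

\begin{theorem}\label{thm:tensor}
Formula \eqref{eq:M} defines a morphism of dg operads
\[
\M_\Psi:\cLi\longrightarrow\oP\otimes\Omega((\oS^{-1})^c\otimes\oQ^\vee)\ .
\]
Its restriction to $\Li$ is a morphism of dg operads exactly when that of
$\W_\Psi$ is, in particular when $\oQ$ is reduced. If $\Theta:\oR\to\oQ$ is a
morphism of augmented dg operads and every $\oR(n)$ is finite dimensional, then
\[
\M_{\Psi\Theta}=(\Psi\otimes1)\,\M_\Theta
=\big(1\otimes\Omega((\oS^{-1})^c\otimes\Theta^\vee)\big)\,\M_\Psi\ .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:W}, the map $\W_\Psi(\ell)$ vanishes on every tree on which $\ell$
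vanishes. By Lemma \ref{lem:dual}, it therefore lies in the dg suboperad
$\oP\otimes\Omega((\oS\otimes\bQ)^\vee)$. The form $s^{-1}\oS_n^{-1}q_j^\vee$
takes the value $(-1)^{n|q_j|}\ell_n(s\oS_n)\,q_j^\vee(q)$ on $s\oS_nq$, so
\eqref{eq:M} corresponds to \eqref{eq:gen}. Thus $\M_\Psi$ is $\W_\Psi$ with a
smaller target. All the claims follow from Theorem \ref{thm:hom} and the
naturality in Lemma \ref{lem:dual}.
\end{proof}

\subsection{Non-symmetric operads}

For non-symmetric operads, use planar trees throughout. The operad
$\Omega(\oS_{\ge2}^\vee)$ is then the homotopy associative operad $\Ai$, and
$\Omega(\oS^\vee)$ is its curved version. Characteristic $0$ was needed only to
sum over $\Aut(t)$ in Lemma \ref{lem:dual}, and planar trees have no non-trivial
automorphisms. Theorems \ref{thm:hom} and \ref{thm:tensor} and Proposition
\ref{prop:criterion} below therefore hold for $\Ai$ over any field, with the same
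proofs. This gives the non-symmetric statement \cite[Thm.~3.9]{RN18}, again under
condition \eqref{eq:C}.

\section{Operations of arity zero and one}\label{sect:low}

Convolution algebras with curvature have been studied before; see for instance
\cite[Sect.~7]{CF26}. Here we determine when the generators $\ell_0$ and $\ell_1$
can be left out.

\begin{proposition}\label{prop:criterion}
Let $\Psi:\oQ\to\oP$ be a morphism of dg operads, with $\oQ$ augmented. The
restriction of $\W_\Psi$ to $\Li$ is a morphism of dg operads if and only if
condition \eqref{eq:C} holds. In particular, it is one whenever $\Psi$ vanishes
on $\bQ(0)$ and $\bQ(1)$.
\end{proposition}

\begin{proof}
For $n\ge2$, put $r_n=d_{\cLi}\ell_n-d_{\Li}\ell_n\in\cLi$. Since $\W_\Psi$
commutes with $d_{\cLi}$, its restriction commutes with $d_{\Li}$ if and only if
$\W_\Psi(r_n)=0$ for all $n\ge2$.

The form $d_{\cLi}\ell_n=\pm\ell_nd$ is supported on the two-vertex trees with
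$n$ leaves. It is non-zero on each of them, because the compositions of $\oS$ are
isomorphisms. The form $d_{\Li}\ell_n$ is its restriction to the trees whose two
vertices both have arity at least $2$. So $r_n$ is non-zero on the line
$(s\oS)(t)$ precisely when $t$ has $n$ leaves and two vertices, at least one of
which has arity at most $1$. By \eqref{eq:W}, we have $\W_\Psi(r_n)=0$ if and
only if $\Psi\gamma_t=0$ for all these trees. This is condition \eqref{eq:C}. The
last claim follows from $\Psi(a\circ_ib)=\Psi(a)\circ_i\Psi(b)$.
\end{proof}

These trees are the ones overlooked in the proof of \cite[Thm.~3.1]{RN18}, where
every two-vertex tree is matched with a term of $d_{\Li}\ell_n$. The following
example shows that they matter, even for operads that are finite dimensional in
each arity.

\begin{example}\label{ex:dual numbers}
Let $\oQ(0)=0$ and $\oQ(n)=\K[u]/(u^2)$ for $n\ge1$, in degree $0$, with trivial
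actions and with multiplication as composition. This operad is augmented, with
$\bQ(1)=\K u$. Take $\oP=\oQ$ and $\Psi=\id$, and let $\mu=1\in\oQ(2)$. Then
$\mu\circ_1u=u\mu\ne0$, so \eqref{eq:C} fails.

In fact no morphism of dg operads $F:\Li\to\hom(\B(\oS\otimes\oQ),\oQ)$ agrees
with \eqref{eq:gen} on corollas, whatever its values on larger trees. Indeed,
$\ell_2$ is a cycle and $\oQ$ has zero differential, so $F(\ell_2)$ vanishes on
boundaries. The corolla $s\oS_2(u\mu)$ is, up to sign, the boundary of the
two-vertex tree $s\oS_2\mu\otimes s\oS_1u$. Yet \eqref{eq:gen} assigns it the
value $u\mu\ne0$.
\end{example}

\end{document}
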